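\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title{Sharp bounds on the effect of discrete breathers on macroscopic properties of the Fermi-Pasta-Ulam chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The influence of discrete breathers (DBs) on the total to kinetic energy ratio, thermal expansion and Young's modulus of the $\alpha$-$\beta$ Fermi-Pasta-Ulam chain is determined analytically at arbitrary amplitude. We consider periodic motions in which neighbouring bonds vibrate in antiphase, with one maximum per period. For all of them, at zero stress and for $0<\alpha^2\le\beta$, the third and fourth moments of the strain are proved to satisfy $0<-\mu_3/(\alpha\mu_4)<2$. Both constants are sharp. Throughout the Kosevich-Kovalev range $\alpha^2<3\beta/4$, it follows that DBs sufficiently far above the phonon band give a smaller energy ratio and a smaller thermal expansion than equilibrium at the same energy. The required distance from the band vanishes with the energy density. The sign for the expansion is opposite to the one previously inferred from simulations. The effect on the Young's modulus at low energy density is classified by two explicit polynomials in $\alpha$ and $\beta$. Between their zeros, the sign of the effect depends on the DB amplitude.
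\end{abstract}

\maketitle

\section{Introduction}

Discrete breathers (DBs) are localized time-periodic vibrations of perfect nonlinear lattices~\cite{ST,Page,Review}. They have been sought in many crystals~\cite{UFN}, and anomalies of heat capacity and thermal expansion have been attributed to them~\cite{Manley}. To test such an attribution, one has to know in which direction a DB shifts the measured quantity.

Korznikova \emph{et al.}~\cite{K} addressed this question for the Fermi-Pasta-Ulam (FPU) chain. They simulated the decay of the zone-boundary mode for $\beta=3$ and $\alpha=0,-1/4,-1/2$, and compared the stage dominated by chaotic DBs with the final equilibrium. They concluded that DBs lower the specific heat and raise the thermal expansion. The Young's modulus was lowered for the first two values of $\alpha$ and raised for the third. Related numerical studies treat a chain with on-site potential~\cite{Singh}, a triangular lattice~\cite{Tri} and fcc metals~\cite{fcc}.

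On the analytical side, the static expansion produced by a DB has been calculated in the rotating-wave approximation~\cite{BKS}. Small DBs exist when the Kosevich-Kovalev condition holds~\cite{KK,James,SR}. Large DBs have been constructed variationally~\cite{AKK} and with computer assistance~\cite{AK}. We know of no rigorous comparison of DBs of arbitrary amplitude with equilibrium in the asymmetric chain. The difficulty is that the cubic force generates a static strain and even harmonics, which are coupled to each other and contribute with opposite signs.

Here we overcome this difficulty by combining a Perron-Frobenius inequality with a concavity property of the waveform. The result is a sharp inequality for the strain moments, valid for every chain length and amplitude. It proves the conclusion of Ref.~\cite{K} on the specific heat for exact DBs, reverses the conclusion on thermal expansion, and locates the sign changes of the effect on the modulus.

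Section~\ref{model} sets up the model. The moment inequality is proved in Sect.~\ref{moments} and applied to the macroscopic properties in Sect.~\ref{macro}. Section~\ref{concl} concludes.

\section{The model and averaging setup}
\label{model}

The chain has an even number $N$ of particles, zero total momentum, and the Hamiltonian
\begin{equation}
H=\sum_n\Big[\frac{\dot u_n^2}{2}+U(d_n)\Big],\qquad d_n=u_{n+1}-u_n=d_{n+N},\qquad U(\xi)=\frac{\xi^2}{2}+\frac{\alpha\xi^3}{3}+\frac{\beta\xi^4}{4},
\end{equation}
with $\beta>0$ and $\alpha^2\le\beta$. With $f_n=U'(d_n)$, the equations of motion are $\ddot u_n=f_n-f_{n-1}$.

For a periodic orbit of frequency $\omega$ we put $\theta=\omega t$. A prime on a function of time means $d/d\theta$, and $\av{\cdot}$ is the time average. Let $h=H/N$, let $K$ be the mean kinetic energy per particle, and let
\begin{equation}
\mu_k=\frac1N\sum_n\av{d_n^k}.
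\end{equation}
The stress $\sigma=\av{f_n}$ does not depend on $n$. We consider the chain of \emph{fixed length}, $\mu_1=0$, as in Ref.~\cite{K}, and the freely expanded chain at \emph{zero stress}, $\sigma=0$. Following Ref.~\cite{K}, we characterize the specific heat by $c_V=h/K$, and define the Young's modulus at fixed length by
\begin{equation}
E=\frac1N\sum_n\av{U'(d_n)(1+d_n)+U''(d_n)(1+d_n)^2}.
\end{equation}
For $\alpha\ne0$, the quantity $\lambda=(\sigma-\mu_1)/\alpha$ measures the thermal stress in the first setting and the thermal expansion in the second.

In both settings the virial theorem reads $2K=\mu_2+\alpha\mu_3+\beta\mu_4$. Hence $h=\mu_2+5\alpha\mu_3/6+3\beta\mu_4/4$, and elimination of $\mu_2$ gives
\begin{align}
2K&=h+\frac{\alpha}{6}\mu_3+\frac{\beta}{4}\mu_4,\label{K}\\
\sigma-\mu_1&=\alpha h+\Big(\beta-\frac{5\alpha^2}{6}\Big)\mu_3-\frac{3\alpha\beta}{4}\mu_4,\label{S}\\
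E&=1+(2+5\alpha+3\beta)h+C_3\mu_3+C_4\mu_4,\label{E}
\end{align}
where
\begin{equation}
C_3=3\alpha+7\beta-\frac{5\alpha}{6}(2+5\alpha+3\beta),\qquad C_4=\frac{\beta}{4}(10-15\alpha-9\beta).
\end{equation}

An asterisk marks thermal equilibrium at the same $h$ and in the same setting. In equilibrium $K^*=T/2$, and the strains are independent with density proportional to $\exp[-(U(\xi)-\sigma^*\xi)/T]$. Integration by parts gives the same virial relation, so Eqs.~(\ref{K})--(\ref{E}) hold there too. Laplace's method gives
\begin{equation}\label{gibbs}
\mu_3^*=O(h^2),\qquad \mu_4^*=O(h^2)\qquad(h\to0).
\end{equation}

We call a nonconstant periodic orbit \emph{unimodal} if every $d_n$ is even in $\theta$ and $(-1)^nd_n$ is nonincreasing on $[0,\pi]$. This is the vibration pattern of the zone-boundary mode and of the usual staggered DBs. The speeds $\psi_n=-(-1)^nd_n'\ge0$ vanish at $0$ and $\pi$ and satisfy
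\begin{equation}\label{concave}
-\omega^2\psi_n''=2U''(d_n)\psi_n+U''(d_{n+1})\psi_{n+1}+U''(d_{n-1})\psi_{n-1}\ge0 .
\end{equation}
Thus every $\psi_n$ is concave on $[0,\pi]$. If one of them vanished identically, so would its neighbours. So all are positive on $(0,\pi)$, with nonzero slopes at the ends.

It follows that unimodality is both open and closed along a continuous branch of nonconstant even orbits. In particular, all DBs continued along such branches from the zone-boundary mode~\cite{Flach} are unimodal. A direct construction is given in Sect.~\ref{local}.

\section{Strain moments}
\label{moments}

\begin{theorem}\label{T1}
Let $\alpha^2\le\beta$, and consider any unimodal orbit at zero stress. If $\alpha=0$, then $\mu_1=\mu_3=0$. If $\alpha\neq0$, then $\alpha\mu_1<0$ and
\begin{equation}\label{main}
0<r<2,\qquad r:=-\frac{\mu_3}{\alpha\mu_4}.
\end{equation}
In both cases
\begin{equation}\label{freq}
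\omega^2\mu_2\le12K,\qquad(\omega^2-4)\mu_2\le20\beta\mu_4,\qquad(1-4/\omega^2)K\le2\beta\mu_4 .
\end{equation}
Moreover, $r\to0$ as $\omega\to\infty$, and $r\to2$ as the maximal amplitude tends to zero. Both limits are uniform in $N$ and locally uniform in $\alpha\ne0$.
\end{theorem}

Rescaling $d_n$, and if necessary replacing $d_n$ by $-d_{n+1}$, we assume in this section that $\beta=1$ and $0\le\alpha\le1$. Put
\begin{equation}
\ell=\alpha/3\le\tfrac13,\qquad\kappa=1-3\ell^2\ge\tfrac23,\qquad\chi=1-2\ell^2\ge\tfrac79,\qquad y_n=d_n+\ell .
\end{equation}
Then $f_n=g(y_n)-\chi\ell$, where $g(y)=\kappa y+y^3$. Write $y_n=e_n+(-1)^no_n$, where $e_n$ contains the mean and the even harmonics and $o_n$ contains the odd harmonics. We drop the bond index when possible. The force splits as
\begin{equation}
g(y)=We+(-1)^no\,(\kappa+3e^2+o^2),\qquad W=\kappa+e^2+3o^2 .
\end{equation}
For each bond define
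\begin{gather*}
a=2\av{o\cos\theta}>0,\qquad v=\av{o^2}\ge a^2/2,\qquad\varrho=o-a\cos\theta,\qquad G=\av{\varrho^2},\\
x=e-\av{e},\qquad J=\av{x'^2},\qquad\ee=\av{x^2}\le J/4 .
\end{gather*}
Since $o\cos\theta\ge0$, the formula $\mathcal M[F]=(2/a)\av{Fo\cos\theta}$ defines an average. Put $j=\mathcal M[e]$ and $c=\mathcal M[\kappa+3e^2+o^2]$.

\subsection{Coupling between the bonds}

The first harmonic of the equation of motion is
\begin{equation}\label{first}
\omega^2a_n=2c_na_n+c_{n+1}a_{n+1}+c_{n-1}a_{n-1}.
\end{equation}
Its positive solution $a_n$ controls all other harmonics, by the standard Perron-Frobenius (Schur test) argument.

\begin{lemma}\label{L1}
If $\Pi$ is the projection onto any set of nonzero harmonics, then
\[
\sum_nc_n\av{(\Pi d_n')^2}\le\sum_n\av{f_n\Pi d_n}.
\]
\end{lemma}

\begin{proof}
Let $t_n=c_na_n+c_{n-1}a_{n-1}>0$, so that $t_n+t_{n+1}=\omega^2a_n$. For any real $\xi_n$, the Cauchy-Schwarz inequality gives
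\[
\sum_nc_n(\xi_{n+1}-\xi_n)^2\le\omega^2\sum_nc_na_n\Big(\frac{\xi_n^2}{t_n}+\frac{\xi_{n+1}^2}{t_{n+1}}\Big)=\omega^2\sum_n\xi_n^2 .
\]
Take $\xi_n=\Pi u_n'$ and average over time. The equations of motion give $\omega^2\sum\av{(\Pi u_n')^2}=\sum\av{f_n\Pi d_n}$.
\end{proof}

\subsection{Waveform of one bond}

\begin{lemma}\label{L2}
On every bond:

(a) $J\le0.42v$, $\ee\le0.068v$, $\max|x|\le0.582\sqrt v$, and $G\le0.008a^2$;

(b) $0\le o/\cos\theta\le\pi^2a/8$;

(c) $\max e-\min e\le\pi^2a/16$;

(d) $\av{o^4}\le9v^2/5$;

(e) $c\ge\kappa+3j^2+\pi^2a^2/16$.
\end{lemma}

\begin{proof}
Shifting $\theta$ by $\pi$ for odd $n$, we have $y=e+o$, and $\psi=-y'$ is concave on $[0,\pi]$.

(a) The cosine coefficients of $y$ satisfy $k^3y_k=(2/\pi)\int_0^\pi(-\psi'')\sin k\theta\,d\theta$. Since $|\sin k\theta|\le k\sin\theta$, we get $|y_k|\le a/k^2$. Now sum the series.

(b) Let $\tau=\pi/2$. On $[0,\tau]$ the function $S=-o'=[\psi(\theta)+\psi(\pi-\theta)]/2$ is concave and nondecreasing, with $S(0)=S'(\tau)=0$. It is therefore a positive superposition of the functions $\min(\theta,\varphi)$, $0\le\varphi\le\tau$. By linearity it suffices to treat one of them. For it, $a=(4/\pi)\sin\varphi$, and we must show that $o(\tau-\vartheta)\le\tau\sin\varphi\sin\vartheta$ for $0\le\vartheta\le\tau$.

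If $\varphi+\vartheta\le\tau$, then $o(\tau-\vartheta)=\varphi\vartheta$. Euler's product for the sine gives
\[
\sin\varphi\sin\vartheta\ge\varphi\vartheta\prod_{k\ge1}\Big(1-\frac{\tau^2}{k^2\pi^2}\Big)=\frac{\varphi\vartheta}{\tau}.
\]
Otherwise put $\bar\varphi=\tau-\varphi$ and $\bar\vartheta=\tau-\vartheta$. Then $o(\tau-\vartheta)=(\tau^2-\bar\varphi^2-\bar\vartheta^2)/2$, and the product for the cosine gives
\[
\cos\bar\varphi\cos\bar\vartheta\ge\Big(1-\frac{\bar\varphi^2+\bar\vartheta^2}{\tau^2}\Big)\prod_{k=3,5,\dots}(1-k^{-2})=\frac{o(\tau-\vartheta)}{\tau}.
\]

(c) For $\theta\le\tau$, concavity shows that each of $\psi(\theta)$ and $\psi(\pi-\theta)$ is at least $\theta/(\pi-\theta)$ times the other. Hence $|e'|\le(1-\theta/\tau)S$. Since $S$ is nondecreasing, $\int_0^\tau|e'|\le\frac12\int_0^\tau S=o(0)/2$. Now use (b).

(d) Berwald's inequality~\cite{Berwald} states that $[(1+s)\int_0^1F^s]^{1/s}$ is nonincreasing in $s>0$ for concave $F\ge0$. Apply it to $o$ on $[0,\tau]$, with $s=2$ and $s=4$.

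(e) We have $\mathcal M[e^2]\ge j^2$. H\"older's inequality gives $\av{o^3\cos\theta}\ge(a/2)^3/\av{|\cos\theta|}^2$, that is, $\mathcal M[o^2]\ge\pi^2a^2/16$.
\end{proof}

\subsection{Static strain and even harmonics}

Zero stress means $\av{We}=\chi\ell$ on every bond. It is convenient to measure $e$ from its mean with weight $W$. Put
\begin{equation}
w=\av W,\qquad q=\frac{\chi\ell}{w},\qquad z=e-q,\qquad\eta=-\av z,\qquad Z=\av{z^2}=\ee+\eta^2,
\end{equation}
so that $\av{Wz}=0$.

\begin{lemma}\label{L3}
On every bond, $\av{Wz^2}\le(c-\frac5{12})J$ and $\av{o^2(e-j)^2}\le0.286\,vJ$.
\end{lemma}

\begin{proof}
Write $x=\sum_{k\ge1}x_k\cos2k\theta$, so that $J=2\sum k^2x_k^2$, and let $\tilde x=x-x_1/2$. Then
\[
\av{\tilde x^2}=\tfrac14x_1^2+\tfrac12\sum x_k^2\le\tfrac38J,\qquad
2\av{\tilde x^2\cos^2\theta}=\tfrac12\sum(x_k^2+x_kx_{k+1})-\tfrac14x_1^2\le\tfrac3{16}J .
\]
The last step uses $x_1x_2\le x_1^2/4+x_2^2$, and $2x_kx_{k+1}\le x_k^2+x_{k+1}^2$ for $k\ge2$.

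The constant $q$ minimizes $\av{W(e-q)^2}$, so $\av{Wz^2}\le\av{W\tilde x^2}$. By Lemma~\ref{L2}(c), $e^2\le8j^2+\frac87(\pi^2a/16)^2$. With Lemma~\ref{L2}(b) we obtain
\[
\av{Wz^2}\le\big(\tfrac38\kappa+3j^2+0.164a^2+0.429a^2\big)J .
\]
Since $\pi^2/16>0.616$, Lemma~\ref{L2}(e) bounds this by $(c-5\kappa/8)J$.

Similarly, $j$ minimizes $\mathcal M[(e-j)^2]$. Using Lemma~\ref{L2}(b) twice,
\[
\av{o^2(e-j)^2}\le\frac{\pi^2a}{8}\av{\tilde x^2o\cos\theta}\le\frac{\pi^4a^2}{64}\cdot\frac{3J}{32}\le0.286\,vJ.\qedhere
\]
\end{proof}

Apply Lemma~\ref{L1} to the nonzero even harmonics. Since $\av{fx}=\av{Wex}=\av{Wz^2}+\chi\ell\eta$, Lemma~\ref{L3} yields the key inequality
\begin{equation}\label{key}
\chi\ell\sum_n\eta\ge\frac5{12}\sum_nJ .
\end{equation}
If $\alpha=0$, this forces $x=0$. Then $\av{We}=0$ gives $e=0$, so $\av{d}=\av{d^3}=0$ on every bond. From now on let $\ell>0$.

We need some estimates on a single bond. From $w\eta=\av{Wx}$ one finds
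\[
(w+2\ee)\eta=3\av{x(o^2-v)}+\av{x^3}+2q\ee .
\]
By Lemma~\ref{L2}(a,d), the first two terms on the right add up to at most $2.84v\sqrt\ee$ in absolute value. Thus
\begin{equation}\label{eta}
|\eta|\le\frac{2.84v\sqrt\ee+2q\ee}{w}\le\frac{q}{\chi\ell}\big(1.42v\sqrt J+2q\ee\big).
\end{equation}
Here $w\ge\kappa+3v\ge2\sqrt{2v}$ and $q\le\chi\ell/\kappa\le0.389$. Together with $\ee\le0.068v$, the first bound in (\ref{eta}) gives $|\eta|\le\sqrt\ee$ and $|\eta|\le0.35v$. Consequently,
\begin{equation}\label{Gamma}
Z\le2\ee\le J/2,\qquad2.7v\le\Gamma\le3.41v,\qquad\Gamma:=3v+Z-2q\eta .
\end{equation}

Since $w=\kappa+q^2+\Gamma$, we have $g(\ell)=qw=g(q)+q\Gamma$. Hence $0<q<\ell$, and $b=\ell-q$ satisfies
\begin{equation}\label{b}
b=\frac{q\Gamma}{X},\qquad X=\frac{g(\ell)-g(q)}{\ell-q}=1-3\ell b+b^2\in[\chi,1].
\end{equation}
The identity $\ell X-q=\kappa b+\ell b^2$ gives $q/X\le\ell-2b/3$. Therefore
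\begin{equation}\label{bb}
2.7qv\le b\le3.41\ell v,\qquad b\ge\frac{2.7\ell v}{1+2.7v}.
\end{equation}
The mean strain of a bond is $m=\av d=-b-\eta$. So (\ref{key}) already proves $\mu_1<0$.

Finally, expand $d=z-b\pm o$, and use $\av{Wz}=0$ in the form $3\av{o^2z}+\av{z^3}=(\kappa+q^2)\eta-2qZ$. This gives the exact formula
\begin{equation}\label{cube}
\av{d^3}=-b^3-3bv-(3b+2q)Z+Y\eta,\qquad Y=\chi-2b(\ell+b)\in(0,\chi).
\end{equation}

\subsection{Proof that $r>0$}

By (\ref{eta}), (\ref{bb}) and (\ref{cube}), and because $q<\ell$ and $Z\ge\ee$,
\[
\av{d^3}+\chi\eta\le-8.1qv^2+2.84\frac q\ell v\sqrt J+2q\ee .
\]
The middle term is at most $8qv^2+0.253J/\ell$. The last is at most $\ell J/2\le J/(18\ell)$. Hence $\av{d^3}+\chi\eta<5J/(12\ell)$ on every bond. Summing and using (\ref{key}) gives $\mu_3<0$.

\subsection{Proof that $r<2$}

By (\ref{Gamma}) and (\ref{b}), $3vq/X=3vb/\Gamma\le10b/9$. Hence
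\[
3bv=\frac{3vq}{X}(3v+Z-2q\eta)\le9\ell v^2-6bv^2+\tfrac{10}9b\,(Z+2q|\eta|).
\]
Insert this into (\ref{cube}), and use (\ref{key}) and $b+q=\ell$:
\[
\sum\av{d^3}\ge\sum\Big[\frac{5J}{12\ell}-9\ell v^2+6bv^2-b^3-\tfrac{37}9\ell Z-\tfrac{38}9\ell b|\eta|\Big].
\]
Here $b^3\le1.3bv^2$ and $\frac{37}9\ell Z\le0.229J/\ell$. From (\ref{eta}) and $\ell bq^2\le4\ell^4/27\le4/2187$,
\[
\tfrac{38}9\ell b|\eta|\le7.71\,bqv\sqrt J+2.72\,bq^2J\le1.4bv^2+0.025J/\ell .
\]
At least $3bv^2+0.16J/\ell$ remains of the two positive terms. By (\ref{bb}) and $\ell^2\le1/9$,
\begin{equation}\label{low}
\sum\av{d^3}\ge\ell\sum\Big[-9v^2+\frac{8.1v^3}{1+2.7v}+1.44J\Big].
\end{equation}

It remains to compare $\av{o^4}$ with its value $3v^2/2$ for a sinusoid. Let $\delta=3v^2/2-\av{o^4}$. Expanding $(o-\varrho)^4$ and using Lemma~\ref{L2}(a,b), we get
\[
\delta=-4\av{\varrho o^3}+\av{\varrho^2(3o^2+2ao\cos\theta+a^2\cos^2\theta)}+\tfrac32(a^2+G)G\le-4\av{\varrho o^3}+9.6a^2G .
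\]
Lemma~\ref{L1} for the harmonics $3,5,\dots$, with $\av{\varrho'^2}\ge9G$ and $\av{\varrho o}=G$, gives
\[
\sum\av{\varrho o^3}\ge\sum\big[(9c-\kappa-3j^2)G-3\av{\varrho o(e^2-j^2)}\big].
\]
Put $Q=96j^2+12.6a^2$. By Lemma~\ref{L2}(e), the last two inequalities imply
\[
\sum\delta\le\sum\big[12\av{\varrho o(e^2-j^2)}-QG\big].
\]
By Lemma~\ref{L2}(c) and the Cauchy-Schwarz inequality, $(e+j)^2\le(2|j|+0.617a)^2\le0.072Q$. Each summand is therefore at most $36\cdot0.072\av{o^2(e-j)^2}$. Lemma~\ref{L3} now gives $\sum\delta\le0.75\sum vJ$.

Since $\av{d^4}\ge\av{o^4}$ and $2\alpha=6\ell$, we conclude from (\ref{low}) that
\[
N(\mu_3+2\alpha\mu_4)\ge\ell\sum\Big[\frac{8.1v^3}{1+2.7v}+(1.44-4.5v)J\Big].
\]
A summand with $v\le0.32$ is clearly positive. For $v>0.32$, use $J\le0.42v$ and the inequality $8.1v^2>0.42(4.5v-1.44)(1+2.7v)$, which holds for all $v$. This proves (\ref{main}).

\subsection{Dependence on frequency and amplitude}

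The bounds $b\le1.14v$ and $|\eta|\le0.35v$ give $m^2\le9v^2/4\le9\av{d^4}/4$. Also $b\le\Gamma\ell/w\le0.41\sqrt v$ and $|\eta|\le0.261\sqrt v$, so $m^2\le v/2$. Both bounds on $m$ are trivial for $\alpha=0$.

Let $V=\mu_2-N^{-1}\sum m^2$ be the mean variance of the strain. Then $\mu_2\le3V/2$. Wirtinger's inequality and $\sum\dot d_n^2\le4\sum\dot u_n^2$ give $\omega^2V\le8K$. The virial theorem and $\alpha\mu_3\le0$ give $2K-V\le13\mu_4/4$. These three inequalities imply (\ref{freq}). Since $\alpha^2r^2\le\mu_2/\mu_4$, it follows that $r\to0$ as $\omega\to\infty$.

Now let $\max a_n\to0$. We have $\max_\theta|d_n|=O(a_n)$, so $c_n\to1$ uniformly. Summing (\ref{first}) gives $\omega\to2$. Thus $a_{n+1}+a_{n-1}=(2+o(1))a_n$ uniformly in $n$. A nonnegative solution of the limiting recurrence on $\mathbb Z$ is constant, so $a_{n+1}/a_n\to1$ uniformly.

Let $\Pi$ project onto the harmonics $k\ge2$, let $\rho_n=\Pi d_n$, and let $\Delta$ be the second difference in $n$. Then
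\[
\omega^2\rho''-\Delta\rho=\Delta\Pi(\alpha d^2+d^3),\qquad\Pi(\alpha d_n^2+d_n^3)=\tfrac12\alpha a_n^2\cos2\theta+O\big(a_n\av{\rho_n^2}^{1/2}+a_n^3\big),
\]
with the error measured in mean square. The operator on the left has a uniformly bounded inverse, because $4\omega^2\to16$ and $\|\Delta\|\le4$. Since $\Delta a_n^2=o(a_n^2)$, we obtain $\sum\av{\rho_n^2}=o(\sum a_n^4)$. Zero stress gives $m_n=-\alpha a_n^2/2+O(\av{\rho_n^2}+a_n^3)$. Hence $N\mu_3\sim-\frac34\alpha\sum a_n^4$ and $N\mu_4\sim\frac38\sum a_n^4$, so $r\to2$. Theorem~\ref{T1} is proved.

\section{Macroscopic properties}
\label{macro}

From now on we assume the Kosevich-Kovalev condition
\begin{equation}
B:=3\beta/4-\alpha^2>0 .
\end{equation}
Constants, including those in $O(\cdot)$, depend only on $\alpha$ and $\beta$ unless stated otherwise. Put $D(r)=C_4-\alpha C_3r$.

\begin{theorem}[Fixed length]\label{T2}
There are $h_0,C>0$ such that every unimodal orbit with $h\le h_0$ and $\omega^2\ge4(1+Ch)$, whatever its amplitude and whatever $N$, satisfies:

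(i) $c_V<c_V^*$;

(ii) $0<\sigma/\sigma^*<1$, if $\alpha\ne0$;

(iii) $E-E^*$ has the sign of $D(0)$, if $D(0)D(2)>0$.

If instead $D(0)D(2)<0$, both signs occur in long chains. DBs of high frequency give the sign of $D(0)$, and DBs of small amplitude give the sign of $D(2)$.
\end{theorem}

\begin{theorem}[Zero stress]\label{T3}
At every energy density, every unimodal orbit with $\omega\ge2$ satisfies
\begin{equation}\label{explicit}
\frac hK\le\min\Big\{2-\frac{B}{6\beta}\Big(1-\frac4{\omega^2}\Big),\ \frac32+\frac3{\omega^2}\Big\},\qquad0<\lambda\le\frac{27h}{23+\omega^2}\quad(\alpha\ne0).
\end{equation}
For every $h>0$ there is a finite $\omega_c(h)$, independent of $N$, such that $\omega>\omega_c(h)$ implies $h/K<h/K^*$ and, for $\alpha\neq0$, $\lambda<\lambda^*$. One can take $\omega_c^2=4+O(h)$ as $h\to0$.
\end{theorem}

\subsection{Energy localization}
\label{local}

We first transfer Theorem~\ref{T1} to fixed length. Since $U(\xi)\ge{\rm const}\,(\xi^2+\xi^4)$, the quantities $\mu_2$, $\mu_3$, $\mu_4$ and $\sigma$ are all $O(h)$. Define $d_0=O(h)$ by $U'(d_0)=\sigma$.

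The strains $d_n-d_0$ form a unimodal orbit at zero stress in the chain with stiffness $k_0=U''(d_0)$ and cubic coefficient $\alpha_0=\alpha+3\beta d_0$. For small $h$ we have $\alpha_0^2\le k_0\beta$, so Theorem~\ref{T1} applies after rescaling time by $\sqrt{k_0}$. As $\mu_1=0$, the shift changes $\mu_3$ and $\mu_4$ by $O(h^2)$. Therefore
\begin{equation}\label{fixed}
\mu_3=-\alpha r\mu_4+O(h^2),\qquad0\le r\le2,
\end{equation}
where $r$ is the ratio (\ref{main}) of the shifted orbit, or $r=0$ if $\alpha_0=0$. Theorem~\ref{T1} also gives $\alpha_0d_0>0$ for $\alpha_0\neq0$. Hence $\sigma/\alpha>0$ for $\alpha\ne0$ and small $h$.

By (\ref{K}) and (\ref{fixed}), $2K\ge h-O(h^2)$. The last inequality in (\ref{freq}) then gives, for $\omega\ge2$,
\begin{equation}\label{loc}
\beta\mu_4\ge\tfrac14(1-4/\omega^2)h-O(h^2).
\end{equation}
Under the hypothesis of Theorem~\ref{T2}, with $Ch_0\le1$, this is at least $Ch^2/8-O(h^2)$. So for large $C$, a nonzero multiple of $\mu_4$ dominates any given error $O(h^2)$, including the equilibrium moments (\ref{gibbs}).

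To show that the theorems cover localized orbits of both small and large amplitude, we use the constrained maximization of Aubry, Kopidakis and Kadelburg~\cite{AKK}. We restrict it to a cone, as Herrmann did for travelling waves~\cite{Herrmann}.

\begin{proposition}\label{P}
In either setting, for each $R>0$ and all large even $N$, there is a unimodal orbit with $H=O(R+R^2)$, $\max a_n=O(\sqrt R)$ and $\omega^2\ge4+\gamma_R$. Here $\gamma_R>0$ is independent of $N$, and $\gamma_R\to\infty$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Consider even $2\pi$-periodic functions $\xi_n(\theta)$ of zero mean, with the Hilbert norm $\|\xi\|^2=\sum\av{\xi_n'^2}$. Let
\[
\mathcal P(\xi)=\min_m\sum_n\av{U(m_n+\xi_{n+1}-\xi_n)}.
\]
The constants $m_n$ are free at zero stress and have zero sum at fixed length. At the minimum, $\av{f_n}$ is independent of $n$, and it vanishes in the first case. The functional $\mathcal P$ is convex, differentiable and weakly continuous, and its gradient $\zeta$ solves $\zeta_n''=f_n-f_{n-1}$.

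Let $\xi$ maximize $\mathcal P$ over $\|\xi\|^2\le R$ within the cone where every $(-1)^n\xi_n$ is nondecreasing on $[0,\pi]$. Then $(-1)^n\zeta_n''$ is nonincreasing with zero mean, so $\zeta$ lies in the cone. Also $(\zeta,\xi)\ge\mathcal P(\xi)>0$. For $\hat\xi=\sqrt R\,\zeta/\|\zeta\|$, convexity and maximality give $(\zeta,\hat\xi-\xi)\le0$, which forces $\xi=\hat\xi$. Thus $\zeta=\omega^2\xi$ for some $\omega>0$, and we have a unimodal orbit with $2NK=\omega^2R$.

The bound on $a_n$ and the bound $\mathcal P=O(R+R^2)$ follow from $\max_\theta\xi_n^2\le{\rm const}\,\av{\xi_n'^2}$. The virial theorem gives $NK=O(\mathcal P)$, which bounds $H$.

For a lower bound on $\mathcal P$, note that
\[
\min_m\av{U(m+a\cos\theta)}=a^2/4+Ba^4/8+O(a^6).
\]
A staggered sinusoid with a smooth nonnegative envelope of width $L$ therefore has $\mathcal P\ge2R+{\rm const}\,R^2/L-O_R(L^{-2})$. This exceeds $2R$ for large $L$. A trial function on one particle gives $\mathcal P\ge{\rm const}\,R^2$. Finally, $\omega^2R=2\mathcal P+2N(2K-h)\ge2\mathcal P-O_R(1/N)$.
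\end{proof}

For these orbits $N\mu_2$ is bounded above and, by (\ref{freq}) and (\ref{loc}), $N\mu_4$ is bounded below, uniformly in large $N$. Their amplitude thus stays finite while $h\to0$, so they are DBs. They meet the frequency conditions of Theorems~\ref{T2} and~\ref{T3} for large $N$.

\subsection{Total to kinetic energy ratio (specific heat)}

At fixed length, Eqs.~(\ref{K}), (\ref{gibbs}) and (\ref{fixed}) give
\begin{equation}
2(K-K^*)=\Big(\frac\beta4-\frac{\alpha^2r}{6}\Big)\mu_4+O(h^2)\ge\frac B3\mu_4-O(h^2).
\end{equation}
With (\ref{loc}), this proves Theorem~\ref{T2}(i). The sharp constant $2$ in (\ref{main}) is what makes the argument reach the whole range $B>0$.

At zero stress, $2K-h\ge B\mu_4/3$ holds without an error term. We also have the identity
\[
\frac hK=\frac32+\frac{\mu_2+\alpha\mu_3/3}{4K}.
\]
Together with (\ref{freq}) and $\alpha\mu_3\le0$, these give the first inequality in (\ref{explicit}).

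In equilibrium at zero stress, $\lambda^*>0$ for $\alpha\neq0$, because $U(\xi)>U(-\xi)$ whenever $\alpha\xi>0$. Since $\beta\mu_3^*=\alpha(\lambda^*-\mu_2^*)$, we get
\[
\mu_2^*+\frac{\alpha\mu_3^*}3=\Big(1-\frac{\alpha^2}{3\beta}\Big)\mu_2^*+\frac{\alpha^2\lambda^*}{3\beta}>0 .
\]
The left side is also positive for $\alpha=0$. Thus $h/K^*>3/2$ for every $h$, while $h/K^*=2+O(h)$ for small $h$. Comparison with (\ref{explicit}) proves the statement on the energy ratio in Theorem~\ref{T3}.

\subsection{Stress and thermal expansion}

Let $\alpha\ne0$. At fixed length, Eqs.~(\ref{S}), (\ref{gibbs}) and (\ref{fixed}) give
\begin{equation}\label{stress}
\frac{\sigma-\sigma^*}{\alpha}=-\Big[\frac{3\beta}4+\Big(\beta-\frac{5\alpha^2}6\Big)r\Big]\mu_4+O(h^2).
\end{equation}
The bracket is at least $3\beta/4$. With (\ref{loc}) and $\sigma/\alpha>0$, this proves Theorem~\ref{T2}(ii).

At zero stress, $\lambda=\mu_2-r\beta\mu_4$ lies in $(0,\mu_2)$. Equations~(\ref{S}) and (\ref{freq}) then give
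\[
h-\lambda\ge\frac34\beta\mu_4\ge\frac{\omega^2-4}{27}\,\lambda,
\]
which is the second inequality in (\ref{explicit}). Hence $\lambda<\lambda^*$ as soon as $\omega^2>27h/\lambda^*-23$. Since $\lambda^*=h+O(h^2)$, this completes the proof of Theorem~\ref{T3}.

For $\alpha<0$, Eq.~(\ref{stress}) says that $\sigma-\sigma^*>0$. This is the sign observed in Ref.~\cite{K}, where it was read as an increase of thermal expansion. However, $\sigma^*$ is negative, so a positive difference means a weaker compression. A DB does expand the chain, but by less than the same energy in the form of heat.

\subsection{Modulus of elasticity}

Equations~(\ref{E}), (\ref{gibbs}) and (\ref{fixed}) give
\begin{equation}
E-E^*=D(r)\mu_4+O(h^2).
\end{equation}
The function $D$ is affine. If $D(0)D(2)>0$, it is bounded away from zero on $[0,2]$, and (\ref{loc}) proves Theorem~\ref{T2}(iii).

If $D(0)D(2)<0$, then $\alpha\neq0$. Take the DBs of Proposition~\ref{P} with $R$ large or small, and let $N\to\infty$. By Theorem~\ref{T1}, $r$ is close to $0$ or to $2$, respectively. Also $\mu_4$ is of order $1/N$, while $h^2=O(N^{-2})$. This completes the proof of Theorem~\ref{T2}.

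For the symmetric potential, $D=\beta(10-9\beta)/4$. DBs soften this chain for $\beta>10/9$ and stiffen it for $\beta<10/9$.

For $\beta=3$, the value used in Ref.~\cite{K},
\begin{equation}
D(0)=-\frac{51+45\alpha}{4},\qquad D(2)=\frac{25}3\alpha^3+\frac{37}3\alpha^2-\frac{213}4\alpha-\frac{51}4 .
\end{equation}
The only zero of $D(2)$ in $|\alpha|<3/2$ is $\alpha_c\approx-0.229$. For the DBs covered by Theorem~\ref{T2} there are three regimes:
\begin{itemize}
\item For $\alpha_c<\alpha<3/2$, all of them lower the modulus.
\item For $-17/15<\alpha<\alpha_c$, small DBs raise it and high-frequency DBs lower it.
\item For $-3/2<\alpha<-17/15$, all of them raise it.
\end{itemize}
Both asymmetric cases of Ref.~\cite{K} belong to the middle regime. Stiffening requires $r>1.78$ (approximately) for $\alpha=-1/4$, but only $r>0.62$ for $\alpha=-1/2$. This is consistent with the weak softening observed in the first case and the stiffening observed in the second.

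\section{Conclusions}
\label{concl}

The effect of a unimodal DB on the three macroscopic properties is governed by the fourth moment of its strain and by one ratio $r$. We have proved that $0<r<2$ at every amplitude, and that neither bound can be improved.

In the whole Kosevich-Kovalev range, DBs above a threshold frequency reduce both the total to kinetic energy ratio and the thermal expansion. At zero stress this holds for every energy density, and the threshold tends to the edge of the phonon band as the energy density vanishes. In this model, therefore, such DBs cannot account for an excess of thermal expansion. Their effect on the Young's modulus at low energy density is decided by the signs of $D(0)$ and $D(2)$. When these differ, the outcome depends on the amplitude of the DB as well as on the potential.

The theorems concern exact periodic orbits. The chaotic DBs produced by modulational instability are not periodic, and the constants $h_0$ and $C$ in Theorem~\ref{T2} have not been evaluated. Our comparison with the simulations of Ref.~\cite{K} is thus qualitative. Extensions to chaotic DBs and to lattices of higher dimension remain open.

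\end{document}
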